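\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The light front initial value problem\\ for massive nonlinear fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider nonlinear Klein-Gordon systems with data on a single
null plane or, more generally, on any maximal achronal hypersurface.
In two and three space dimensions this problem is shown to be
globally well posed in the energy space, for data of any size.
Dirac's three forms of dynamics are therefore equivalent for these
classical fields. The same holds in one space dimension when the
largest mass is less than twice the smallest, which covers the
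sine-Gordon and $\phi^4$ models with their kinks. At the ratio two
it can fail: for a positive quartic potential we construct two
solutions of small energy with the same values on a whole light ray.
\end{abstract}

\begin{quote}\footnotesize
keywords: Nonlinear Klein-Gordon equation; Front form;
Characteristic Cauchy problem; Mass resonance.
\end{quote}

\section{Introduction}

Let $d\in\{1,2,3\}$ and let $\square=\partial_t^2-\Delta$ on
Minkowski space. Our subject is the classical field equation
\begin{equation}\label{eq:main}
\square\phi+\nabla V(\phi)=0,\qquad \phi:\RR^{1+d}\to\RR^N .
\end{equation}
The potential $V$ is smooth. Its zeros, the vacua, form a nonempty
set $Z$ whose mutual distances are bounded below, and
$V(z)\geq c\dist(z,Z)^2$ with $c>0$. For $d\geq2$ we also ask that
$Z$ be finite and that $|D^2V(z)|\leq C(1+|z|)^k$ for some $k\geq1$,
with $k=2$ if $d=3$. The \emph{masses} at a vacuum are the square
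roots of the eigenvalues of $D^2V$ there. They are positive. The
single and double well $\phi^4$ models are included, and so is the
sine-Gordon model when $d=1$. Put
\[
\cE(f,g)=\int_{\RR^d}\Bigl(\tfrac12|g|^2+\tfrac12|\nabla f|^2+V(f)\Bigr)dx,
\qquad \cC=\{f\in H^1_{\rm loc}:\cE(f,0)<\infty\}.
\]
Convergence in $\cC$ means $\|f_n-f\|_{H^1}\to0$. A \emph{solution}
is a function $\phi\in H^1_{\rm loc}(\RR^{1+d})$ with
$\nabla V(\phi)\in L^2_{\rm loc}$ which satisfies \eqref{eq:main} in
distributions. Since $\nabla V:\cC\to L^2$ is Lipschitz on bounded
sets, the usual theory \cite{segal} applies. Cauchy data in
$\cC\times L^2$ give a unique global solution, which depends
continuously on them, obeys finite speed of propagation, and has
constant energy $E(\phi)=\cE(\phi(t),\partial_t\phi(t))$. These are
the \emph{finite energy solutions}. We give them the topology of
their Cauchy data.

Dirac \cite{dirac} proposed that a relativistic system could equally
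well be started from a hyperboloid (point form) or from the null
plane $t+x_1=0$ (front form) as from the plane $t=0$ (instant form).
Neither of the first two is a Cauchy surface, since some light rays
never meet it. Whether data on one null plane determine the field
has been discussed since the beginnings of light front theory. Neville
and Rohrlich \cite{nr} used a second null plane. Leutwyler, Klauder
and Streit \cite{lks} assumed uniqueness among physical solutions;
see \cite{ullrich} for this history and \cite{polyzou} for the wider
question of the equivalence of the forms.

For the free field the answer is known, by Heinzl and Werner
\cite{hw} in a box and by Ullrich \cite{ullrich} for tempered
solutions. With interaction, Baez, Segal and Zhou \cite{bsz} solved
the global Goursat problem for the massless cubic equation in $d=3$,
where conformal invariance makes the initial surface compact. For
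massive equations the closest result known to us is that of
Pelinovsky and Sakovich \cite{ps}. They treat the sine-Gordon equation
on a light ray for small data, without kinks, under a zero mean
constraint.

It costs nothing to treat all maximal achronal hypersurfaces at
once. They are the graphs $t=h(x)$ of the $1$-Lipschitz functions on
$\RR^d$. The \emph{trace} of $\phi$ on such a graph is
\[
\tr_h\phi=(f,g),\qquad f(x)=\phi(h(x),x),\quad
g(x)=\sqrt{1-|\nabla h|^2}\;\partial_t\phi(h(x),x),
\]
and the natural space of data is
\[
\cD_h=\{(f,g)\in\cC\times L^2:\ g=0\text{ a.e.\ where }|\nabla h|=1\}.
\]

\begin{theorem}\label{th:1}
Let $d=2$ or $d=3$. Or let $d=1$ and suppose that at each vacuum the
largest mass is less than twice the smallest. Then for every
$1$-Lipschitz function $h$, the map $\tr_h$ is a homeomorphism from
the finite energy solutions of \eqref{eq:main} onto $\cD_h$, and
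$\cE(\tr_h\phi)=E(\phi)$.
\end{theorem}

The condition on the masses is void for a field with one component.
For linear equations on a compact space, Lipschitz graphs were
treated by H\"ormander \cite{hor90}. In Minkowski space they appear
in the localization theory of free particles \cite{cdm}. The null
plane and the light cone deserve a separate statement:

\begin{theorem}\label{th:2}
Under the hypotheses of Theorem \ref{th:1}:

\textup{(a)} Every $f\in\cC$ is the restriction to $t+x_1=0$ of
exactly one finite energy solution $\phi$. Restriction to the planes
$t+x_1=s$ defines a continuous flow on $\cC$ which preserves
$\cE(f,0)$.

\textup{(b)} The solution $\phi_\theta$ with $\phi_\theta=f$ and
$\partial_t\phi_\theta=0$ on the spacelike plane $t+\theta x_1=0$
converges to $\phi$ as $\theta\uparrow1$.

\textup{(c)} Two finite energy solutions which agree inside a
forward light cone are equal. The energy of any finite energy
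solution in $|x|>t$ tends to zero as $t\to+\infty$.
\end{theorem}

Thus the front form needs no constraint on the data and no boundary
condition beyond finite energy. Part (b) is the classical infinite
momentum limit. For the free field the first assertion of (c) is due
to Morawetz \cite{mor}; for the second see Burnol
\cite[Theorem 1]{burnol}.

One might expect the condition on the masses to be an artifact of
the proof. It is not. Take six complex fields $\chi_j,\psi_j,p_j$
($j=0,1$), put $\sigma=\bar\psi_0\chi_0+\bar\psi_1\chi_1$, and let
\begin{equation}\label{eq:V}
V=\sum_j\Bigl(\tfrac12|\chi_j|^2+\tfrac12|\psi_j|^2+2|p_j|^2
+\tfrac12\Re(\bar p_j\chi_j^2)+\tfrac14|\chi_j|^4\Bigr)+\tfrac12|\sigma|^2 .
\end{equation}
This quartic polynomial satisfies $V(z)\geq\frac12|z|^2$, and its
masses are $1$ and $2$.

\begin{theorem}\label{th:3}
Let $d=1$ and let $V$ be given by \eqref{eq:V}. There are two
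distinct finite energy solutions with the same restriction $f$ to
the line $t+x=0$. Both have energy $\cE(f,0)$, and this number can be
taken arbitrarily small.
\end{theorem}

Existence is obtained by tilting the surface into a spacelike one.
The real question is whether something can enter from null infinity.
We exclude it by combining the energy flux through the translates of
the surface with the rapid decay of massive waves along light cones.
For $d=1$ a normal form is needed as well. It degenerates when one
mass is the sum of two others, and Theorem \ref{th:3} exploits this:
a wave is brought in from infinity by an infinite relay of parametric
amplifiers of finite total energy.

\section{Vacua and energy flux}\label{sec:flux}

We first record two properties of $\cC$.

\begin{itemize}
\item[(A)] If $d=1$, each $f\in\cC$ tends to a vacuum at both ends.
If $d\geq2$, there is a unique vacuum $z_0$ with $f-z_0\in H^1$, and
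$\|f-z_0\|_{H^1}$ is bounded in terms of $\cE(f,0)$.
\item[(B)] If $f_n\to f$ in $L^2_{\rm loc}$, $g_n\to g$ weakly in
$L^2$ and $\cE(f_n,g_n)\to\cE(f,g)$, then $(f_n,g_n)\to(f,g)$ in
$\cC\times L^2$.
\end{itemize}

Write $\rho(z)=\dist(z,Z)$ and let $4r$ bound from below the
distances between vacua. In (B) each term of $\cE$ is lower
semicontinuous, so each converges. Hence $g_n\to g$ and
$\nabla f_n\to\nabla f$ in $L^2$, and $V(f_n)\to V(f)$ in $L^1$.

For $d=1$, (A) holds because $\rho(f)\in H^1(\RR)$. In (B) the
functions $\rho(f_n)$ are uniformly small in $H^1$ outside a large
interval. There $f_n$ and $f$ have the same nearest vacuum for large
$n$, so $|f_n-f|\leq\rho(f_n)+\rho(f)$, and (B) follows.

For $d\geq2$ attach to each vacuum $z_0$ a smooth function
$0\leq\kappa\leq1$, equal to $1$ for $|z-z_0|\leq r$ and to $0$ for
$|z-z_0|\geq2r$. Then
$|\nabla(\kappa(f))|\lesssim\sqrt{V(f)}\,|\nabla f|\in L^1$. By
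Sobolev's inequality $\kappa(f)$ differs from a constant by an
element of $L^{d/(d-1)}\cap L^\infty\subset L^2$. The set
$\{\rho(f)>r\}$ has finite measure, so this constant is $1$ for
exactly one vacuum $z_0$ and $0$ for the others. Now (A) follows from
\begin{equation}\label{eq:dom}
|f-z_0|\leq\rho(f)+C(1-\kappa(f)).
\end{equation}
In (B) we have $\nabla(\kappa(f_n))\to\nabla(\kappa(f))$ in $L^1$.
So the constants agree for large $n$ and $\kappa(f_n)-\kappa(f)\to0$
in $L^2$. Dominated convergence in \eqref{eq:dom} gives (B).

We turn to traces. For smooth $\phi$ the density
$e=\frac12|\phi_t|^2+\frac12|\nabla\phi|^2+V(\phi)$ satisfies
\[
\partial_te-\operatorname{div}(\phi_t\cdot\nabla\phi)
=(\square\phi+\nabla V(\phi))\cdot\phi_t .
\]
The flux density through $t=h(x)$ is
$e+\phi_t\cdot(\nabla h\cdot\nabla\phi)$, which is the integrand of
$\cE(\tr_h\phi)$. On any given ball, $h$ agrees with a compactly
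supported $1$-Lipschitz function $\tilde h$: truncate $h$ between
$\pm(L-|x|)_+$ with $L$ large. Apply the divergence theorem between
$t=0$ and $t=\tilde h$, first with the potential $\frac12|z|^2$. It
bounds the trace in $H^1_{\rm loc}\times L^2_{\rm loc}$ by local
norms of the Cauchy data in $H^1\times L^2$ and of $\square\phi$ in
$L^2$.

Any $\phi\in H^1_{\rm loc}$ with $\square\phi\in L^2_{\rm loc}$
belongs to $C(H^1_{\rm loc})\cap C^1(L^2_{\rm loc})$, as one sees
after multiplying by a cutoff. So by mollification every solution has
a trace, and its fluxes through two achronal graphs with the same
boundary over a ball are equal. Using $\tilde h$ we get
\begin{equation}\label{eq:flux}
\cE(\tr_h\phi)\leq E(\phi).
\end{equation}
For $d\geq2$, (A) applied on the graphs of the functions $\tilde h$
gives also
\begin{equation}\label{eq:H1}
\|\phi(h(\cdot),\cdot)-z_0\|_{H^1}\leq C(E(\phi)),
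\end{equation}
where $z_0$ is the vacuum of $\phi(0,\cdot)$.

If $h$ is $\theta$-Lipschitz with $\theta<1$, we can exchange the
roles of the two surfaces, truncating $0$ between
$h\pm(1-\theta)(L-|x|)_+$. In that case \eqref{eq:flux} is an
equality for every solution, of finite energy or not.

Finally, $f$ is the ordinary Sobolev trace of $\phi$, and $g$ is
determined by Green's formula: for $\eta\in C_c^\infty$,
\begin{multline}\label{eq:green}
\int_{\pm(t-h)>0}\bigl(-\phi_t\cdot\eta_t+\nabla\phi\cdot\nabla\eta
+\nabla V(\phi)\cdot\eta\bigr)\,dt\,dx\\
=\pm\int\bigl(\sqrt{1-|\nabla h|^2}\,g+\nabla h\cdot\nabla f\bigr)
\cdot\eta(h(x),x)\,dx .
\end{multline}
In particular, two solutions with the same trace can be glued along
the graph to form a third.

\section{Solutions with a prescribed trace}\label{sec:exist}

We show here, with no condition on the masses, that \emph{every
$(f,g)\in\cD_h$ is the trace of a solution of energy $\cE(f,g)$}.
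The passage through spacelike surfaces follows H\"ormander
\cite{hor90}.

Suppose first that $h$ is $\theta$-Lipschitz, $\theta<1$, and put
$\alpha=1-|\nabla h|^2$. For $\Phi(s,x)=\phi(s+h(x),x)$ the
Lagrangian of \eqref{eq:main} is
\[
\int\Bigl(\tfrac12\alpha|\Phi_s|^2+\Phi_s\cdot(\nabla h\cdot\nabla\Phi)
-\tfrac12|\nabla\Phi|^2-V(\Phi)\Bigr)dx ,
\]
and the associated conserved quantity is
$\cE(\Phi,\sqrt\alpha\,\Phi_s)$. We use Galerkin's method. Restrict
the Lagrangian to $f+H_n$, where the $H_n$ are increasing finite
dimensional subspaces with dense union in $H^1$. Start from $f$, with
velocity the projection of $g/\sqrt\alpha$ on $H_n$ in
$L^2(\alpha\,dx)$. By conservation the solutions $\Phi_n$ are global,
and $\partial_s\Phi_n$, $\nabla\Phi_n$ are bounded in
$L^\infty_sL^2_x$.

A subsequence converges weakly in $H^1_{\rm loc}$ and almost
everywhere, and $\nabla V(\Phi_n)$ is bounded in $L^2_{\rm loc}$.
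Write the Euler-Lagrange equations in weak form on $\pm s>0$ and
pass to the limit. In the variables $(t,x)$ the result is
\eqref{eq:green}. So the limit is a solution with trace $(f,g)$. Its
energy is $\cE(f,g)$, because \eqref{eq:flux} is an equality here.

For general $h$ we use the following compactness property.

\begin{itemize}
\item[(C)] Let $\theta_n\to1$, $0<\theta_n\leq1$. Let $\phi_n$ be
solutions of bounded energy whose traces on $t=\theta_nh$ converge to
$(f,g)\in\cD_h$. Then a subsequence converges in
$C_{\rm loc}(\RR;L^2_{\rm loc})$, with weakly convergent derivatives
at $t=0$, to a solution $\phi$ with $\tr_h\phi=(f,g)$ and
$E(\phi)\leq\liminf E(\phi_n)$.
\end{itemize}

Indeed the energy and the traces bound $\phi_n$ locally in
$L^\infty H^1\cap W^{1,\infty}L^2$, and the equation bounds
$\partial_t^2\phi_n$ locally in $L^\infty H^{-1}$. This gives the
subsequence and the energy inequality. On a ball, the values of
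$\phi_n$ on $t=h$ and on $t=\theta_nh$ differ in $L^2$ by
$O((1-\theta_n)^{1/2})$, so $\phi$ has Sobolev trace $f$. The limit of
\eqref{eq:green} identifies $g$.

Apply (C) to the solutions just found, with data $(f,g)$ on
$t=\theta_nh$, $\theta_n<1$. The limit has energy at most
$\cE(f,g)$, hence exactly $\cE(f,g)$ by \eqref{eq:flux}.

Theorems \ref{th:1} and \ref{th:2} are now reduced to the
injectivity of $\tr_h$. For if it is injective, every finite energy
solution is one of those constructed above, so $E=\cE\circ\tr_h$. The
map $\tr_h$ is continuous into $H^1_{\rm loc}\times L^2_{\rm loc}$,
hence into $\cD_h$ by (B). Continuity of its inverse, and part (b) of
Theorem \ref{th:2}, follow from (C) and (B). The flow in (a) is the
time evolution conjugated by $\tr_h$, with $h=-x_1$. For the first
assertion of (c) take the trace on a smaller cone. For the second,
the energy in $|x|<t$ equals the flux through the cone $h=|x|$ up to
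time $t$, and this tends to $E(\phi)$.

\section{Advanced waves and uniqueness}\label{sec:uniq}

Let $q=4$ if $d=2,3$ and $q=6$ if $d=1$, and let $q'$ be the dual
exponent. We use Strichartz's inequality \cite{str}: if $m>0$,
$\eta\in C_c^\infty(\RR^{1+d})$, and $\zeta$ is the solution of
$(\square+m^2)\zeta=\eta$ which vanishes for large $t$, then
$\|\zeta\|_{L^q}\leq C\|\eta\|_{L^{q'}}$.

We also need that $\zeta$ and its derivatives decay faster than any
power of $|x|$ in each region $|t|\leq|x|+C$. This is a known effect
of the mass \cite[Ch.~7]{hor97}, and the proof is short. For large
$|x|$, either $\zeta$ vanishes or $t$ lies below the support of
$\eta$. In the second case
\[
\zeta=\sum_\pm\int e^{i(x\cdot\xi\pm t\omega)}b_\pm(\xi)\,d\xi,
\qquad\omega=\sqrt{m^2+|\xi|^2},
\]
with Schwartz functions $b_\pm$. A bounded shift of $t$ can be
absorbed in $b_\pm$, so we may assume $|t|\leq|x|$. The derivative of
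the phase in the direction $x/|x|$ is then at least
$|x|(1-|\xi|/\omega)\geq m^2|x|/2\omega^2$. Each integration by parts
gains $|x|^{-1}$ and costs only a power of $\omega$.

Let $S=\{h<t<h+\delta\}$. Suppose that $w$ vanishes for $t<h$, that
$w\in L^q(S)$, and that $(\square+m^2)w=F$ in $t<h+\delta$, where
$F\in L^{q'}(S)$ is extended by zero below $S$. Then
\begin{equation}\label{eq:slab}
\|w\|_{L^q(S)}\leq C\|F\|_{L^{q'}(S)},
\end{equation}
with $C$ independent of $h$ and $\delta$. To see this take
$\eta\in C_c^\infty(S)$. As $h$ is $1$-Lipschitz, $\zeta$ is supported
in $t<h+\delta$. Test the equation against $\zeta$ cut off to
$|x|\lesssim L$, and let $L\to\infty$. The rapid decay removes the
cutoff terms and leaves $\int w\eta=\int F\zeta$. Strichartz's
inequality gives \eqref{eq:slab}.

Now let $\phi,\tilde\phi$ be finite energy solutions with the same
trace. By time reversal it suffices to prove that they agree for
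$t>h$. After gluing we may assume that they agree for $t<h$.

Let $d=2$ or $3$. By \eqref{eq:H1} they have the same vacuum, which
we move to $0$. Choose orthonormal coordinates in which
$M=D^2V(0)$ is diagonal. The difference $w=\phi-\tilde\phi$ satisfies
\[
|(\square+M)w|\leq U|w|,\qquad
U=C(|\phi|+|\tilde\phi|+|\phi|^k+|\tilde\phi|^k).
\]
Apply \eqref{eq:H1} on all the graphs $t=h+s$, and Sobolev's
inequality on each. This gives $w\in L^4(S)$ and
$\|U\|_{L^2(S)}\leq C\delta^{1/2}$, where $C$ depends only on $V$ and
the energies. By \eqref{eq:slab},
\[
\|w\|_{L^4(S)}\leq C\delta^{1/2}\|w\|_{L^4(S)} .
\]
So $w=0$ in $S$ for a fixed small $\delta$, and we can iterate.
(Absorption in thin slabs is the device used by Kenig, Ruiz and Sogge
\cite{krs} for unique continuation from a half-space.) This proves
Theorems \ref{th:1} and \ref{th:2} for $d=2,3$.

\section{A normal form on the light ray}\label{sec:nf}

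From now on $d=1$, and we use
\[
u=\frac{t+x}2,\qquad v=\frac{t-x}2,\qquad\square=\partial_u\partial_v .
\]
Solutions are continuous. The previous argument would need
$U\in L^{3/2}(S)$, and the flux gives only $U\in L^2(S)$. We shall
remove the quadratic terms by Shatah's method \cite{shatah}.

After a translation the region $t<h$ contains the quadrant $u,v<0$.
It is enough to prove that $\phi=\tilde\phi$ on
$[0,1]\times(-\infty,0]$ in the $(u,v)$ plane. Iteration and the
symmetry between $u$ and $v$ then give equality for $t<0$, hence
everywhere. We move the vacuum $\lim_{v\to-\infty}\phi(0,v)$ to $0$
and make $M=\operatorname{diag}(m_j^2)$.

We first reduce to small fields. Fix a large $L$. On the light cone
with vertex $(0,-L)$ prescribe the values
\[
\phi(u,-L)\ \text{ on }v=-L,\ u\geq0,\qquad
(1-L-v)_+\,\phi(0,-L)\ \text{ on }u=0,\ v\geq-L .
\]
Section \ref{sec:exist} gives a solution with these values, whose
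energy is bounded as $L\to\infty$. On the strip $S=[0,1]\times\RR$ let
$\phi^*$ be that solution for $v\geq-L$, and $\phi$ for $v\leq-L$.
Then $\phi^*$ is continuous and solves \eqref{eq:main} in $S$. By
\eqref{eq:flux}, $\int V(\phi^*(u,v))\,dv$ is bounded independently
of $u$ and $L$. The equation gives
$\partial_u\frac12|\phi^*_v|^2+\partial_vV(\phi^*)=0$, whence
\[
\int_{v_1}^\infty|\phi^*_v(u,v)|^2dv\leq\int_\RR|\phi^*_v(0,v)|^2dv
+2\int_0^1V(\phi^*(u',v_1))\,du' .
\]
The last term tends to zero along a sequence $v_1\to-\infty$, because
$V(\phi^*)\in L^1(S)$. So
$\|\phi^*_v(u,\cdot)\|_2\leq\|\phi^*_v(0,\cdot)\|_2$, and the right
side tends to zero as $L\to\infty$. On each line $u=\text{const}$,
\[
\sup_v\rho(\phi^*)^2\leq2\|\rho(\phi^*)\|_2\|\phi^*_v\|_2 .
\]
Since $S$ is connected, $\phi^*$ stays near the vacuum $0$.

Define $\tilde\phi^*$ in the same way, and put
$\varrho=|\phi^*|+|\tilde\phi^*|$. We have shown that
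\begin{equation}\label{eq:small}
\sup_u\|\varrho(u,\cdot)\|_2\leq C,\qquad
\epsilon:=\sup_S\varrho\to0\quad(L\to\infty).
\end{equation}
Let $w=\phi^*-\tilde\phi^*$, which vanishes for $u=0$, and
$z=\phi^*+\tilde\phi^*$. With
$c_{jkl}=\frac12\partial_j\partial_k\partial_lV(0)$ we have
\begin{equation}\label{eq:w}
(\square+m_j^2)w_j=-\sum_{k,l}c_{jkl}w_kz_l+O(\varrho^2|w|).
\end{equation}
Moreover $F=(\square+M)w=O(\varrho|w|)$ and
$F'=(\square+M)z=O(\varrho^2)$.

For each triple of indices consider the quadratic form
\[
D(\xi,\eta)=m_l^2\xi^2+(m_k^2+m_l^2-m_j^2)\xi\eta+m_k^2\eta^2 .
\]
It is positive definite exactly when $|m_k-m_l|<m_j<m_k+m_l$, and our
hypothesis ensures this. Let $\Gamma,\Gamma',\Gamma''$ be the bilinear
Fourier multipliers in $v$ with symbols
\[
\frac{\xi\eta}{D},\qquad\frac{(\xi+\eta)\eta}{D},\qquad
\frac{(\xi+\eta)\xi}{D}.
\]
These are homogeneous of degree zero and smooth away from the origin.
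By the Coifman-Meyer theorem \cite{cm,gt} such multipliers map
$L^{p_1}\times L^{p_2}$ to $L^p$ whenever $1/p=1/p_1+1/p_2$,
$1<p_1,p_2\leq\infty$ and $1<p<\infty$. We have
\begin{equation}\label{eq:nf}
(\square+m_j^2)\Gamma(w_k,z_l)
=-w_kz_l+\Gamma'(F_k,z_l)+\Gamma''(w_k,F'_l).
\end{equation}
To check it, first cut off the frequencies of $w$ and $z$ smoothly to
$1/n\leq|\xi|\leq n$. They are then Lipschitz in $u$, with
$i\xi\,\partial_u\widehat w_k=\widehat F_k-m_k^2\widehat w_k$ and
likewise for $z_l$. So \eqref{eq:nf} follows from
\[
m_j^2-(\xi+\eta)\Bigl(\frac{m_k^2}\xi+\frac{m_l^2}\eta\Bigr)=-\frac D{\xi\eta}.
\]
As $w(0,\cdot)=0$, it remains true when both sides are extended by
zero to $u<0$. The bound $L^4\times L^4\to L^2$ lets us remove the
cutoffs.

Put $w'_j=w_j-\sum c_{jkl}\Gamma_{jkl}(w_k,z_l)$. The quadratic terms
of \eqref{eq:w} and \eqref{eq:nf} cancel. Using the bounds
$L^6\times L^\infty\to L^6$, $L^2\times L^3\to L^{6/5}$ and
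$L^6\times L^{3/2}\to L^{6/5}$, we find on each line
$u=\text{const}$
\[
\|w-w'\|_6\lesssim\epsilon\|w\|_6,\qquad
\|(\square+M)w'\|_{6/5}\lesssim\|\varrho\|_3^2\|w\|_6
\lesssim\epsilon^{2/3}\|w\|_6 .
\]
Now \eqref{eq:slab}, applied to $w'$, gives
$\|w\|_{L^6(S)}\lesssim\epsilon^{2/3}\|w\|_{L^6(S)}$. This norm is
finite by \eqref{eq:small}. So $w=0$ when $L$ is large, and
$\phi=\tilde\phi$ on $[0,1]\times(-\infty,-L]$. Uniqueness for the
Goursat problem in the rectangle $[0,1]\times[-L,0]$ does the rest.
Theorems \ref{th:1} and \ref{th:2} are proved in all cases.

\section{Beams and amplification}\label{sec:amp}

We turn to Theorem \ref{th:3}. The equations for the potential
\eqref{eq:V} are
\begin{subequations}\label{eq:sys}
\begin{gather}
(\square+1)\chi_j+p_j\bar\chi_j+|\chi_j|^2\chi_j+\sigma\psi_j=0,\label{eq:chi}\\
(\square+4)p_j+\tfrac12\chi_j^2=0,\qquad
(\square+1)\psi_j+\bar\sigma\chi_j=0 .\label{eq:back}
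\end{gather}
\end{subequations}
When $\chi=0$, the fields $p$ and $\psi$ are free. The field $p_j$
will amplify $\chi_j$, and the fields $\psi$ will pass the result from
one $\chi$ to the other.

Suppose that a solution vanishes on $u=0$ for $v\leq-L$, and that its
energy equals its flux through $u=0$. Then it vanishes in the whole
wedge $u\geq0$, $v\leq-L$. Indeed \eqref{eq:flux} with
$h=\max(-x,-L)$ shows that its Cauchy data vanish on $t=-L$,
$x\geq L$. This applies to free waves, and to the solutions of
Section \ref{sec:exist}. For $u\geq0$, Riemann's formula then writes
each component as the free wave with the same trace, plus the
convolution in $du\,dv$ of the forcing in $u\geq0$ with
\[
G_m(u,v)=J_0(2m\sqrt{uv})\,{\bf 1}_{u,v\geq0}.
\]
We write $G=G_1$. Note that $|G_m|\leq1$, and that
$|\partial_uG|\leq v$ for $u,v>0$.

This section describes one stage of the relay. It depends on a large
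parameter $R$, and implied constants do not. Put
\[
K=R^{10},\quad T=R^9,\quad W=R^7,\quad
\gamma=(\log R)^2,\quad a=\gamma/T,\quad\varepsilon=R^{-20}.
\]
We use the boosted coordinates
\[
X=Ku,\quad Y=T+v/K,\qquad\tau=X+Y,\quad y=Y-X,
\]
in which $\square=\partial_X\partial_Y=\partial_\tau^2-\partial_y^2$.
The stage occupies the rectangle
\[
\Omega=\{0\leq u\leq1,\ -K(T+2W)\leq v\leq0\}
=\{0\leq X\leq K,\ -2W\leq Y\leq T\},
\]
whose area is $O(R^{19})$.

Let $m\in\{1,2\}$ and $\vartheta\in C_c^\infty(-2,2)$. The free wave of
mass $m$ equal to $\vartheta(Y/W)e^{imY}$ on $X=0$ will be called the
beam with profile $\vartheta$. It vanishes for $X\geq0$, $Y\leq-2W$.
Its plane wave expansion (see \cite[\S2]{burnol}) is
\[
\frac1{2\pi}\int\widehat\vartheta(\xi)\,e^{i(\lambda Y+m^2X/\lambda)}d\xi,
\qquad\lambda=m+\xi/W .
\]
The phase equals $m\tau+\xi y/W+X\xi^2/(W^2\lambda)$. A smooth cutoff
to $|\xi|\leq W/2$ changes the integral by $O(R^{-100})$. After this
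cutoff, $\widehat\vartheta(\xi)(e^{iX\xi^2/W^2\lambda}-1)$ is
$O(XW^{-2})$ in every Schwartz seminorm. So for $0\leq X\leq K$ the
beam equals
\begin{equation}\label{eq:beam}
\vartheta(y/W)e^{im\tau}+O\bigl(XW^{-2}(1+|y|/W)^{-3}+R^{-100}\bigr).
\end{equation}

Fix a real $\beta\in C_c^\infty(-1,1)$ with $\beta(0)>0$ and
$\int\beta^2=1$. Fix $\tilde\beta\in C_c^\infty(-2,2)$ with
$0\leq\tilde\beta\leq1$ and $\tilde\beta=1$ on $[-1,1]$. We need three
beams:
\begin{itemize}
\item $\Lambda$, of mass $1$ and profile $\beta$;
\item $\Psi=-i\varepsilon\,\partial_Y\Lambda$, of mass $1$ and profile
$\varepsilon(\beta-i\beta'/W)$;
\item $P$, of mass $2$ and profile $-ia\tilde\beta$.
\end{itemize}
In the original coordinates their energies are $O(KW)$,
$O(\varepsilon^2KW)$ and $O(a^2KW)=O(\gamma^2/R)$. Let $P^\flat$ be
$P$ restricted to $\Omega\cap\{Y\leq T'\}$, for some
$T'\in[T-1,T]$, and extended by zero.

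The amplification is at most $e^{aY}$. Precisely, if $F$ is bounded
and supported in $\Omega$, and $\chi=G*(F-P^\flat\bar\chi)$, then
\begin{equation}\label{eq:amp}
\sup_\Omega e^{-aY}|\chi|\lesssim\|F\|_*:=
\int\|e^{-aY}F\|_{L^2(dy)}\,d\tau
\lesssim R^{15}\sup_\Omega e^{-aY}|F| .
\end{equation}
The second inequality holds because $K\sqrt T\leq R^{15}$. For the
first, let $e=\frac12(|\chi_\tau|^2+|\chi_y|^2+|\chi|^2)$ and
\[
\Theta=\tau+\sgn(y)(|y|-2W)_+,\qquad
I(\tau)=\int\exp(-a\Theta)\,e\;dy .
\]
Since $|\Theta-2Y|\leq2W$ and $aW\leq1$, the weight is comparable to
$\exp(-2aY)$. We have
\[
I'=\int\exp(-a\Theta)\Bigl(\Re\bigl((F-P^\flat\bar\chi)\bar\chi_\tau\bigr)
-a\bigl(e-\Theta_y\Re(\chi_\tau\bar\chi_y)\bigr)\Bigr)dy .
\]
The last bracket is nonnegative everywhere, and it is at least
$|\chi||\chi_\tau|$ for $|y|\leq2W$. By \eqref{eq:beam},
$|P^\flat|\leq a{\bf 1}_{|y|\leq2W}+CaR^{-4}$. Therefore
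\[
I'\leq CaR^{-4}I+C\sqrt I\,\|e^{-aY}F\|_{L^2(dy)} .
\]
The range of $\tau$ in $\Omega$ has length $O(K)$, and
$aR^{-4}K=\gamma R^{-3}$. Gronwall's and Sobolev's inequalities give
\eqref{eq:amp}.

This amplification is attained. Let $H$ be the solution in $\Omega$
of the Volterra equation $H=\Lambda-G*(P^\flat\bar H)$. We claim that
\begin{equation}\label{eq:H}
H=\tilde H+O(R^{-1}e^{aY}),\qquad\tilde H=\beta(y/W)e^{i\tau+aX}.
\end{equation}
The two functions agree on $X=0$ and on $Y=-2W$, and
\[
(\square+1)\tilde H=\bigl(ia\beta+a\beta'/W-\beta''/W^2\bigr)(y/W)\,e^{i\tau+aX}.
\]
For $Y\leq T'$ the term $ia\beta$ is cancelled by the leading part of
$P^\flat\overline{\tilde H}$. So the error
$F=(\square+1)\tilde H+P^\flat\overline{\tilde H}$, which is supported
in $|y|\leq W$, is $O(\gamma W^{-2}e^{aY})$ there by \eqref{eq:beam}.
For $T'\leq Y\leq T$ it is $O(ae^{aY})$. Hence
$\|F\|_*\lesssim\gamma TW^{-3/2}+aW\lesssim R^{-1}$, and \eqref{eq:H}
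follows from \eqref{eq:amp}.

In particular $|H|\lesssim e^{aY}\leq e^\gamma$. At the exit of the
stage, that is for $T-1\leq Y\leq T$, the beams are concentrated near
$u=T/K=R^{-1}$. As $\varepsilon W/K=R^{-23}$, equations
\eqref{eq:beam} and \eqref{eq:H} give there
\begin{equation}\label{eq:exit}
\int_0^1\bar\Psi H\,du=R^{-23}e^\gamma\bigl(1+O(R^{-1})\bigr),\qquad
\int_0^1(1+Ru)|\Psi|\,du\lesssim R^{-23}.
\end{equation}

\section{The relay}\label{sec:relay}

Let $R_0$ be large and $R_{n+1}=R_n^{100}$. An index $n$ marks the
objects of Section \ref{sec:amp} for $R=R_n$. Put
$v_n=K_n(T_n+2W_n)$, $v_{-1}=0$, and
\[
S_n=\{0\leq u\leq1,\ -v_n\leq v\leq-v_{n-1}\}.
\]
We take for $P^\flat_n$ the restriction of $P_n$ to $S_n$. This is
allowed because $v_{n-1}\leq K_n$. For the same reason, all of
$\Omega_n$ lies in the exit of stage $n+1$. Define amplitudes by
\[
B_0=R_0^{-100},\qquad A_n=e^{-\gamma_n}B_n,\qquad
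B_{n+1}=R_n^{10}R_{n+1}^{23}A_n .
\]
Since $e^{\gamma_n}=R_n^{\log R_n}$, for $R_0$ large we have
$B_{n+1}\leq R_{n+1}^{-100}B_n$. In particular $B_n\leq R_n^{-100}$.

For an integer $\nu\geq0$ consider the free waves
\begin{equation}\label{eq:data}
p_j=\sum_{n\leq\nu,\ n\equiv j}P_n,\qquad
\psi_j=\sum_{n\leq\nu,\ n\equiv j}i^n\Psi_n,\qquad
\chi_j=\begin{cases}A_\nu\Lambda_\nu&j\equiv\nu,\\0&j\not\equiv\nu,\end{cases}
\end{equation}
congruences being modulo $2$. Let $\phi^\nu=(\chi,\psi,p)$ be a solution
of \eqref{eq:sys}, given by Section \ref{sec:exist}, which has the
same values as \eqref{eq:data} on $u=0$. Let $p',\psi'$ be $p,\psi$
minus their free parts. A superscript $(n)$ means that in Riemann's
formula we keep only the forcing in $v\leq-v_{n-1}$. This does not
change the fields in that region.

We claim that for $0\leq n\leq\nu$, with $j\equiv n$ and
$k\equiv n+1$, the following bounds hold on $\Omega_n$:
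\begin{equation}\label{eq:ind}
|\chi_j^{(n)}-A_nH_n|\leq\frac{B_n}{R_n},\qquad
|\chi_k^{(n)}|\leq\frac{B_n}{R_n^{50}},\qquad
|p'^{(n)}|+|\psi'^{(n)}|\leq R_n^{-160}.
\end{equation}
The proof is by descending induction. Let $n<\nu$ and assume
\eqref{eq:ind} for $n+1$. We drop the index $n$ and write $+$ for the
index $n+1$. Put
\[
b=Ae^{aY},\qquad s=B_++b .
\]
These functions increase with $v$, and $A\lesssim b\leq B$ on
$\Omega$. From $B_+=R^{10}R_+^{23}A\leq R_+^{-100}$ and
$B\leq R^{-100}$ we get
\begin{equation}\label{eq:s}
s\lesssim R_+^{24}b,\qquad s^3\lesssim R^{-200}b .
\end{equation}

We argue by continuity in $v$. Suppose that on $S_n\cap\{v\leq v^*\}$
\begin{equation}\label{eq:boot}
|\chi_j|\leq R^{10}b,\qquad|\chi_k|\leq R^{10}s,\qquad|\psi|\leq1 .
\end{equation}
At $v=-v_n$ these inequalities are strict, by the induction
hypothesis. We shall improve them. All our formulas are causal, so
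the estimates below are first obtained for $v\leq v^*$. Once $v^*$ has
reached $-v_{n-1}$, those for the fields with superscript $(n)$ hold
on all of $\Omega$.

From \eqref{eq:back} and $|G_m|\leq1$,
\begin{equation}\label{eq:react}
|p'^{(n)}|+|\psi'^{(n)}|\lesssim R_+^{-160}+R^{39}s^2 .
\end{equation}
By \eqref{eq:s}, the cubic term of \eqref{eq:chi} and all the terms
there which contain $p'$ or $\psi'$ are $O(R^{-150}b)$. On $S_n$ the
beams of index less than $n$ vanish. The others satisfy
$|P_l|\lesssim R_l^{-8}$ and $|\Psi_l|\lesssim R_l^{-20}$. So on $S_n$
equation \eqref{eq:chi} becomes
\begin{subequations}
\begin{align}
(\square+1)\chi_k&=O(R_+^{-7}s+R^{-150}b),\label{eq:k}\\
(\square+1)\chi_j+P\bar\chi_j&=i\Psi\bar\Psi_+\chi_k+O(R^{-30}b).\label{eq:j}
\end{align}
\end{subequations}
Integrating \eqref{eq:k}, and using the induction hypothesis, we get
\begin{equation}\label{eq:old}
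\chi_k^{(n)}=A_+H_++O(B_+/R_+)+O(R^{-130}b).
\end{equation}
Thus the right side of \eqref{eq:j} is $i\Psi\mu+O(R^{-30}b)$, with
$\mu=\bar\Psi_+(A_+H_++O(B_+/R_+))$. Since $R_+^{-23}B_+=R^{10}A$,
equation \eqref{eq:exit} for the stage $n+1$ shows that for each $v$
\begin{equation}\label{eq:mu}
\int_0^1\mu\,du=R^{10}A\bigl(1+O(R_+^{-1})\bigr),\qquad
\int_0^1(1+R_+u)|\mu|\,du\lesssim R^{10}A .
\end{equation}

So $\mu$ is nearly $R^{10}A$ times the Dirac mass at $u=0$. Now
$i\Psi=R^{-10}\partial_v\Lambda$, and by Riemann's formula
\[
\Lambda(u,v)=\int G(u,v-v')\,\partial_v\Lambda(0,v')\,dv' .
\]
The source $i\Psi\mu$ should therefore emit the beam $A\Lambda$. To
measure the error, note that $|\Psi|\lesssim\varepsilon$ and
$|\partial_u\Psi|=K\varepsilon|\Lambda|\lesssim K\varepsilon$. Hence
$G(u-u',v-v')\Psi(u',v')$ differs from its value at $u'=0$ by
$O(\varepsilon R^{19}u'+\varepsilon{\bf 1}_{u'>u})$. Integrate this
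against $|\mu|$ by \eqref{eq:mu}, and then over an interval of $v'$
of length $O(R^{19})$. By induction we also have
$|\chi_j^{(n+1)}|\leq R_+^{-50}B_+\leq R_+^{-26}A$. It follows that
\[
\Xi:=\chi_j^{(n+1)}+G*({\bf 1}_{S_n}i\Psi\mu)-A\Lambda
\]
satisfies
\begin{equation}\label{eq:Xi}
|\Xi|\lesssim R^9A\Bigl(R^{-81}+\frac1{1+R_+u}\Bigr).
\end{equation}

By \eqref{eq:j} and the definition of $H$, the function
$\chi^*=\chi_j^{(n)}-AH-\Xi$ solves
\[
\chi^*=G*\bigl(O(R^{-30}b)-P^\flat\bar\Xi-P^\flat\overline{\chi^*}\bigr).
\]
From \eqref{eq:Xi} and $aR^9=\gamma$,
\[
\|P^\flat\bar\Xi\|_*\lesssim\gamma A\bigl(R^{-66}+K(K/R_+)^{1/2}\bigr)
\lesssim R^{-30}A .
\]
So \eqref{eq:amp} gives
\begin{equation}\label{eq:new}
\chi_j^{(n)}=AH+\Xi+O(R^{-15}b).
\end{equation}

We have obtained $|\chi_j|\lesssim R^9b$ from \eqref{eq:new},
$|\chi_k|\lesssim s$ from \eqref{eq:old}, and
$|\psi|\lesssim R^{-20}$ from \eqref{eq:react}. For $R_0$ large this
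improves \eqref{eq:boot}, which therefore holds on all of $S_n$. The
three bounds \eqref{eq:ind} follow from \eqref{eq:new},
\eqref{eq:old} and \eqref{eq:react}, because
$|\Xi|\lesssim R^9e^{-\gamma}B$ and $s\leq2B\leq2R^{-100}$.

The first step $n=\nu$ is the same computation with all the terms
coming from stage $n+1$ omitted. There $A\Lambda$ is the free part of
$\chi_j$, and $\Xi=0$. So \eqref{eq:ind} holds, with constants
independent of $\nu$.

Let $\nu\to\infty$. The energy of $A_\nu\Lambda_\nu$ tends to zero.
The beams $P_n,\Psi_n$ of different indices have disjoint supports on
$u=0$, and their energies sum to $O(\gamma_0^2/R_0)$. So the traces
\eqref{eq:data} converge in $H^1$ to a small $f$ whose $\chi$
components are zero. The free waves $p,\psi$ with this trace,
together with $\chi=0$, form one solution of \eqref{eq:sys}. Its
energy is $\cE(f,0)$.

By (C), a subsequence of $\phi^\nu$ converges to a solution with the
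same trace. Its energy is also $\cE(f,0)$, by (C) and
\eqref{eq:flux}. In one space dimension the convergence is locally
uniform. At the point $u=R_0^{-1}$, $v=0$, equations \eqref{eq:ind}
for $n=0$ and \eqref{eq:H} give
\[
|\chi_0|\geq\bigl(\beta(0)-O(R_0^{-1})\bigr)B_0>0
\]
for every $\nu$, hence also in the limit. The two solutions are
different, and Theorem \ref{th:3} is proved.

\section{Concluding remarks}

The mass cannot be dropped from Theorem \ref{th:1}. For the free
massless equation with $d=1$, a function of $u$ supported in $u>0$
leaves no trace on $u=0$. Theorem \ref{th:3} shows that a mass is not
always enough. Beams of masses $1$ and $2$ can be resonant while
travelling with the same velocity, and a narrow pump of energy
$O(\gamma^2/R)$ then gives the gain $e^\gamma$. For $d=2,3$ the flux
through the slab controls exactly the norm of the potential which
Strichartz's inequality requires, and no such relay exists.

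For $d=1$ the constant two in Theorem \ref{th:1} is optimal. We do
not know whether the theorem holds under the sole assumption that no
mass is the sum of two masses. Gauge fields and continuous families
of vacua are not treated here. Nor do we claim anything about the
equivalence of Dirac's forms after quantization.

\end{document}
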